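\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}

\title{A random walk on spheres with finite variance for elasticity,
Stokes flow and the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a random walk on spheres with finite variance for the Dirichlet
problems of linear elasticity and Stokes flow. The classical walk for these
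systems carries matrix weights whose mean square grows exponentially. The new
walk carries a local solution of the equations, and it alternates between
local relaxation sweeps and random jumps. On every bounded Lipschitz domain in
$\R^d$ it gives unbiased estimators of the displacement, its gradient and the
pressure from a bounded expected number of closest-point queries. With
polynomial local solutions, accuracy $\varepsilon$ costs
$O(\varepsilon^{-2}|\log\varepsilon|^{2d-2})$ operations. The constants are
polynomial in the size of the domain and uniform in the Poisson ratio. We also
obtain a finite-variance walk for the Helmholtz equation at every non-resonant
frequency.
\end{abstract}

\section{Introduction}

The walk on spheres, due to Muller \cite{Mu}, evaluates a harmonic function at
one point by iterating the mean value property at random. It needs no mesh and
no global linear system, and it sees the domain only through closest-point
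queries. On domains satisfying a mild thickness condition it reaches accuracy
$\varepsilon$ at cost $\varepsilon^{-2}$, up to logarithms \cite{BB}. These
features have made it the basis of a family of grid-free solvers \cite{SC,WoSt}.

The method depends on the positivity of the mean value kernel. The Lam\'e
system also has a mean value relation \cite{SS}, but its kernel is a matrix,
and the mean square of the product of these matrices grows exponentially along
the walk. For three-dimensional Stokes flow the factor is $13.5$ per step, see
Section~\ref{sec:classical}. For the Helmholtz equation the Feynman--Kac
weights are integrable only below the first Dirichlet eigenvalue, and finite
variance requires an even lower frequency \cite{YRS,RSY}. Elasticity, fluids
and the Helmholtz equation are among the directions for extension named in
\cite{WoSt}.

Several ways around the difficulty are known. The closest to ours is the random
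walk on fixed spheres of Sabelfeld, Shalimova and Levykin \cite{SSL}, which
treats the Lam\'e system on domains made of overlapping discs. Walks on the
boundary \cite{SSim} sample the Neumann series of a boundary integral equation.
Other methods use scalar walks within a global iteration \cite{AKSS}, or to
assemble a global algebraic system \cite{CGZ}. In complexity results such as
\cite{He} the domain is fixed and its Green's function is regarded as known.
To our knowledge the following question has remained open. Is there a local
random walk for elasticity or Stokes flow that sees a general domain only
through closest-point queries and has finite variance?

The same obstacle appears in Monte Carlo linear algebra, where convergence of
the deterministic Neumann series does not imply convergence of its sampled
version \cite{JML}. Letting contributions of opposite sign cancel before
sampling is the remedy used in \cite{BTA,LW,WW}. The available analyses rest on
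$\ell^1$-type stability of the iteration, whereas an energy estimate gives only
$\ell^2$ stability.

\paragraph*{Main contributions and structure of the article}
We answer the question affirmatively for all bounded Lipschitz domains in all
dimensions $d\ge2$ and for all Poisson ratios, including the incompressible
limit (Theorem~\ref{thm:main}). The variance and the expected cost of a sample
are bounded by a power of the ratio between the diameter of the domain and its
smallest feature size. The exponent depends only on $d$ and on the Lipschitz
constant of the boundary. For the Helmholtz equation we obtain bounds that are
polynomial also in the frequency and in the inverse relative distance to
resonance (Theorem~\ref{thm:helm}).

No maximum principle is used. We cover the domain by Whitney balls, place a
space of exact solutions on each ball, and couple the balls by least squares.
The resulting infinite system is boundedly invertible on $\ell^2$. The main
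step is to show that, on a Whitney cover, this is enough for finite variance.
A jump towards the boundary has many possible targets, but each target has few
possible sources. A jump away from the boundary has many possible sources, but
they all act through a few spaces of local solutions, on which restriction is
a Hilbert--Schmidt operator.

Some of the tools are standard. Least-squares coupling of local solutions
appears in \cite{MW}, and gluing them by a partition of unity in \cite{MB}.
Coupled velocity--pressure spaces of polynomial Stokes solutions, and
approximation in them by Taylor polynomials, are taken from \cite{LLS}.
Sampling in proportion to squared norms goes back to \cite{FKV}.

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:method} defines
the walk. Section~\ref{sec:analysis} contains the analysis, and
Section~\ref{sec:helm} treats the Helmholtz equation. We close in
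Section~\ref{sec:concl} with the limitations of the result.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set. We assume
that for every $\xi\in\partial\Omega$ there are orthonormal coordinates
$(x',x_d)$ with origin $\xi$ and an $M$-Lipschitz function $\varphi$ with
$\varphi(0)=0$ such that
\[
 \Omega\cap B(\xi,1)=\{x_d>\varphi(x')\}\cap B(\xi,1).
\]
Every bounded Lipschitz domain has this form after a change of the unit of
length. We put
\[
 L=2+\operatorname{diam}\Omega,\qquad
 \delta(x)=\operatorname{dist}(x,\partial\Omega),\qquad
 s=\frac1{20(M+1)},\qquad \Omega_s=\{x\in\Omega:\delta(x)<s/2\}.
\]
The constants hidden in $\lesssim$ depend only on $d$ and $M$. So does the
exponent $a$, which may change from line to line. Since $L\ge2$, such constants
can be absorbed into $L^a$. For functions, $\nrm{\cdot}_S$ is the $L^2(S)$
norm, with $S$ omitted if $S=\Omega$. We write $q_S$ for the mean of $q$ over
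$S$, and $\nrm{\cdot}_{-1}$ for the norm dual to $\nrm{\nabla\cdot}$ on
$H^1_0(\Omega)$. For a ball $B$, $tB$ is the concentric ball with $t$ times the
radius.

Let $g:\partial\Omega\to\R^d$ have Lipschitz constant $G$ and let
$\sigma\in[0,3]$. We consider
\begin{subequations}\label{eq:pde}
\begin{alignat}{2}
 -\Delta u+\nabla p=0,\qquad \nabla(\Div u+\sigma p)&=0&&\quad\text{in }\Omega,
 \label{eq:pde-a}\\
 u&=g&&\quad\text{on }\partial\Omega.
\end{alignat}
\end{subequations}
By the standard theory of mixed problems \cite{BBF} there is a solution
$(u,p)\in H^1\times L^2$, unique up to a constant in $p$. For $\sigma>0$, $u$
solves the Lam\'e system $\mu\Delta u+(\lambda+\mu)\nabla\Div u=0$ with
$\sigma=\mu/(\lambda+\mu)=1-2\nu$, where $\nu$ is the Poisson ratio. For
$\sigma=0$ and $\int_{\partial\Omega}g\cdot n=0$ the constant $\Div u$
vanishes, and \eqref{eq:pde} is the Stokes problem.

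A \emph{query} at $x\in\Omega$ returns $\delta(x)$, a closest boundary point
$\bar x$ chosen by a fixed rule, and $g(\bar x)$. Apart from queries, the
algorithm receives only $d$, $M$, $L$, $\sigma$ and one point
$x_*\in\Omega$ with $\delta(x_*)\ge s$.

We need the Hardy and Ne\v{c}as inequalities in the following form. The proof
is in the appendix.

\begin{lemma}\label{lem:geom}
For $v\in H^1_0(\Omega)$ and $q\in L^2(\Omega)$,
\begin{equation}\label{eq:global}
 \nrm{v/\delta}\lesssim L\nrm{\nabla v},\qquad
 \nrm{q-q_\Omega}\lesssim L^{2d}\nrm{\nabla q}_{-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:layer}
 \nrm{v/\delta}_{\Omega_s}\lesssim\nrm{\nabla v},\qquad\text{and}\qquad
 \nrm{q}\lesssim\nrm{\nabla q}_{-1}\quad\text{if $q=0$ outside $\Omega_s$.}
\end{equation}
\end{lemma}

\section{A walk on spheres for Lam\'e and Stokes}\label{sec:method}

\subsection{The classical walk}\label{sec:classical}

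For solutions of \eqref{eq:pde-a} the mean value relation reads \cite{SS}
\[
 u(x)=\E\,[Z(e)\,u(x+re)],\qquad Z(e)=(1-\tau)I+d\tau\,ee^{T},\qquad
 \tau=\frac{d+2}{2(1+d\sigma)},
\]
where $e$ is uniform on the unit sphere. Since
$\E Z^2=(1+(d-1)\tau^2)I$, every step multiplies the mean square of the weight
by $1+(d-1)\tau^2$. For $d=3$ and $\sigma=0$ this equals $13.5$. We therefore
start from a different system of local relations.

\subsection{Whitney balls and local solution spaces}

For each \emph{level} $\ell\in\Z$ we take the balls $B_i=B(x_i,r_i)$ with
\begin{equation}\label{eq:balls}
 r_i=2^\ell,\qquad x_i\in\Omega\cap\tfrac{r_i}{4d}\Z^d,\qquad
 3r_i\le\delta(x_i)\le7r_i,
\end{equation}
and write $\ell_i=\ell$. Two balls are \emph{neighbours} if they intersect.
The family has the following properties.
\begin{itemize}
\item[(W1)] The balls $\frac18B_i$ cover $\Omega$. Indeed, for $x\in\Omega$
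take the power of two $r$ with $\frac{13}4\le\delta(x)/r<\frac{13}2$ and the
nearest lattice point.
\item[(W2)] We have $2r_i<\delta<8r_i$ on $B_i$ and $r_i<\delta<9r_i$ on
$2B_i$. Hence the levels of neighbours differ by at most one, every ball has
$\lesssim1$ neighbours, and the balls $2B_i$ have bounded overlap.
\item[(W3)] For $t\ge1$, a set of diameter $t2^\ell$ contains $\lesssim t^d$
centres of level $\ell$.
\end{itemize}
The family is never stored. The centres of all possible neighbours of $B_i$ lie
in $3B_i\subset\Omega$, so the neighbours are found with $\lesssim1$ queries.
We fix a ball $B_0$ that contains $x_*$. It has $r_0\gtrsim1$, and we normalize
the pressure by $p(x_0)=0$.

For a ball $B$ of radius $r$ let $\TT^\infty(B)$ be the Hilbert space of all
$L^2$ solutions $z=(u,p)$ of \eqref{eq:pde-a} in $B$. Its norm is
$\nrm{z}_{r,B}$, where
\[
 \nrm{z}_{r,S}^2=r^{-2}\nrm{u}_S^2+\nrm{p}_S^2 .
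\]
For $1\le k<\infty$ let $\TT^k(B)$ be the subspace in which $u$ and $p$ are
polynomials of degree at most $k$ and $k-1$.

\begin{lemma}\label{lem:local}
Let $B=B(x,r)$ and $z=(u,p)\in\TT^\infty(B)$.
\begin{itemize}
\item[(a)] For $0\le n\le2$,
$\;r^{-1}|\nabla^nu(x)|+|\nabla^np(x)|\lesssim r^{-n-d/2}\nrm{z}_{r,B}$.
\item[(b)] The restriction map from $\TT^\infty(B)$ to $L^2(\frac12B)$, with
the norm $\nrm{\cdot}_{r,\frac12B}$, has Hilbert--Schmidt norm $\lesssim1$.
\item[(c)] We have $\dim\TT^k(B)\lesssim k^{d-1}$, and there is
$y\in\TT^k(B)$ with $\nrm{z-y}_{r,\frac12B}\lesssim(2/3)^k\nrm{z}_{r,B}$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling let $B$ be the unit ball. The equations give
$\Delta\Div u=\Delta p=-\sigma\Delta p$, so $p$ is harmonic and $u$ is
biharmonic. Thus (a) is the interior estimate for biharmonic functions. It
shows that point evaluations on $\frac12B$ have norm $\lesssim1$. Hence
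$\sum_n|e_n|^2\lesssim1$ on $\frac12B$ for an orthonormal basis $(e_n)$, and
integration gives (b).

For (c) let $y$ consist of the Taylor polynomials of $u$ and $p$ of degrees $k$
and $k-1$. As in \cite{LLS}, $y$ solves \eqref{eq:pde-a}, because Taylor
truncation commutes with differentiation. A biharmonic function $f$ in $B$ has
the Almansi expansion $\sum_n(f_n+|x|^2\tilde f_n)$, with $f_n,\tilde f_n$
homogeneous harmonic polynomials of degree $n$. This gives the dimension bound.
The component of degree $n$ of $f$ on the sphere of radius $t$ is
$t^n(f_n+t^2\tilde f_n)|_{\partial B}$. Using $t=3/4$ and $t=7/8$ and the
interior estimate, we get
\[
 \nrm{f_n}_{\partial B}+\nrm{\tilde f_n}_{\partial B}\lesssim(4/3)^n\nrm{f}_B .
\]
So the $n$-th term has norm $\lesssim(2/3)^n\nrm{f}_B$ on $\frac12B$, and we
sum the tail.
\end{proof}

\subsection{The least-squares system}

Fix $k\in\{1,2,\dots,\infty\}$. Let $X_i=\TT^k(B_i)$ and let
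$X=X^k=\bigoplus_iX_i$ be the Hilbert sum, with inner product
$\ip{\cdot}{\cdot}$ and norm $\nrm{\cdot}$. For $z\in X$ with components
$z_i=(u_i,p_i)$ let $Dz$ be the collection of the differences
$(z_i-z_j)|_{B_i\cap\frac12B_j}$, $i\ne j$, together with the number
$p_0(x_0)$. We give it the norm
\begin{equation}\label{eq:D}
 \nrm{Dz}^2=\sum_{i\ne j}\nrm{z_i-z_j}^2_{r_i,B_i\cap\frac12B_j}
 +|B_0|\,|p_0(x_0)|^2 .
\end{equation}
By (W2) there is $\theta=\theta(d)>0$ with $\theta\nrm{Dz}^2\le\nrm{z}^2$.

Put $g_i=g(\bar x_i)$. Let $f$ have the components $f_{ij}=(g_j-g_i,0)$ and
last component zero. Since $|g_i-g_j|\lesssim Gr_i$ for neighbours,
$\nrm{f}\lesssim G|\Omega|^{1/2}$. The solution of \eqref{eq:pde} gives the
family
\begin{equation}\label{eq:exact}
 z^\infty_i=(u-g_i,\,p)|_{B_i},\qquad\text{for which}\qquad Dz^\infty=f .
\end{equation}
This family belongs to $X^\infty$. To see this, extend $g$ to a Lipschitz
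function on $\R^d$. Then
$\sum_i\nrm{z_i^\infty}^2\lesssim\nrm{(u-g)/\delta}^2+\nrm{p}^2+G^2|\Omega|$,
which is finite by \eqref{eq:global}.

With adjoints taken in $X^k$, the normal equations are
\begin{equation}\label{eq:normal}
 Az^k=b,\qquad A=\theta D^*D,\qquad b=\theta D^*f,\qquad \nrm{b}\le L^aG .
\end{equation}
Lemma~\ref{lem:stab} below shows that $A$ is invertible. For $k=\infty$ the
solution is therefore \eqref{eq:exact}.

The block $A_{ij}:X_j\to X_i$ vanishes unless $B_i$ and $B_j$ are neighbours.
For $i\ne j$ it is the sum of two operators. One factors through restriction to
$\frac12B_j$, and the adjoint of the other factors through restriction to
$\frac12B_i$. By Lemma~\ref{lem:local}(b), uniformly in $k$,
\begin{equation}\label{eq:HS}
 \nrm{A_{ij}}_{\HS}\lesssim1\qquad(i\ne j).
\end{equation}
We write $\Pi_\ell$ for the orthogonal projection onto the balls of level
$\ell$. Then $\Pi_{\ell'}A\Pi_\ell=0$ if $|\ell-\ell'|>1$.

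\subsection{The random walk and its implementation}\label{sec:walk}

The walk has three integer parameters $h$, $h'$ and $m$, which are fixed in
Section~\ref{sec:moments}. Its state is a ball $B_i$ and an element $v\in X_i$.
One step is as follows.
\begin{enumerate}
\item \emph{Relax.} Let $Q$ be the sum of the $\Pi_\ell$ over
$\ell_i-h'\le\ell\le\ell_i+h$. Put $w^0=v$ and
\[
 w^{t+1}=w^t-AQw^t\quad(0\le t<m),\qquad y=\sum_{t<m}Qw^t,\qquad w=w^m=v-Ay .
\]
Record the score $S=\ip{y}{b}$.
\item \emph{Split.} Put $w^\uparrow=\Pi_{\ell_i+h+1}w$ and
$w^\downarrow=w-w^\uparrow$. With probability $1/3$ each, set $\tilde w$ equal
to $w^\uparrow$, $w^\downarrow$ or $0$. If $\tilde w=0$, stop.
\item \emph{Jump.} Choose a ball $B_j$ with probability
$\nrm{\tilde w_j}^2/\nrm{\tilde w}^2$, and continue from
\[
 v'=3\,\frac{\nrm{\tilde w}^2}{\nrm{\tilde w_j}^2}\,\tilde w_j\in X_j .
\]
\end{enumerate}
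The output $Y(v)$ is the sum of all scores. The expected number of steps is at
most three. If we set $v'=0$ after stopping, then $\E v'=w$, and
\eqref{eq:normal} gives
\begin{equation}\label{eq:mart}
 \ip{v}{z^k}=S+\E\ip{v'}{z^k}.
\end{equation}

Each sweep moves the support to neighbouring balls only. Thus $y$ and $w$ are
supported on the patch
\[
 J(i)=\{j:\ \ell_i-h'-1\le\ell_j\le\ell_i+h+1,\ \
 |x_j-x_i|\le3m2^{\ell_i+h}\}.
\]
Let $J^\uparrow(i)$ be the part of $J(i)$ on level $\ell_i+h+1$. By (W3),
\begin{equation}\label{eq:count}
 \#J(i)\lesssim(m2^{h+h'})^d,\qquad
 N:=\sup_j\#\{i:j\in J(i)\}\lesssim(h+h')(m2^h)^d .
\end{equation}

For finite $k$ we use an orthonormal basis of $\TT^k$ on the unit ball. The map
$(u,p)\mapsto(r_i^{1-d/2}u,r_i^{-d/2}p)((\cdot-x_i)/r_i)$ transports it to an
orthonormal basis of $X_i$. Neighbours have only finitely many relative
positions. Hence $A$ and $b$ are assembled from a finite table of matrices
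whose entries are integrals of polynomials over intersections of two balls. The
table depends only on $d$, $\sigma$ and $k$, and we regard it as precomputed.
Operations are counted in the real-number model, with rounding and uniform
random numbers at unit cost. One step then takes
\begin{equation}\label{eq:cost}
 \lesssim\#J(i)\ \text{ queries}\qquad\text{and}\qquad
 \lesssim m\,\#J(i)\,k^{2d-2}\ \text{ operations.}
\end{equation}
For $k=\infty$ the local operations are understood to be exact, and only
queries are counted.

\section{Variance and error analysis}\label{sec:analysis}

All estimates in this section are uniform in $k$ and $\sigma$.

\subsection{Stability}

We call a ball \emph{fine} if $r_i\le s/16$. By (W2), fine balls lie in
$\Omega_s$.

\begin{lemma}\label{lem:stab}
There are integers $\kappa\le L^a$ and $\kappa_0=\kappa_0(d,M)$, both at least
one, such that
\[
 \kappa^{-1}\nrm{z}^2\le\ip{Az}{z}\le\nrm{z}^2\qquad\text{for all }z\in X .
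\]
If $z$ is supported on fine balls, the lower bound holds with $\kappa_0$ in
place of $\kappa$.
\end{lemma}

\begin{proof}
The upper bound is the choice of $\theta$. For the lower bounds it suffices to
consider finitely supported $z$. Let $\eta_i^2$ be the sum over $j$ in
\eqref{eq:D} for fixed $i$, so that $\sum_i\eta_i^2\le\nrm{Dz}^2$. By (W1) and
(W2) there is a partition of unity $\chi_i\in C_c^\infty(\frac14B_i)$ on
$\Omega$ with $|\nabla^n\chi_i|\lesssim r_i^{-n}$ for $n\le2$. Put
\[
 (\hat u,\hat p)=\sum_j\chi_jz_j,\qquad F=-\Delta\hat u+\nabla\hat p,\qquad
 c=\Div\hat u+\sigma\hat p .
\]
These functions are smooth and have compact support in $\Omega$. On $B_i$ we
have
\begin{equation}\label{eq:glue}
 (\hat u,\hat p)-z_i=\sum_{j\ne i}\chi_j(z_j-z_i),\qquad\text{hence}\qquad
 \nrm{(\hat u,\hat p)-z_i}_{r_i,B_i}\lesssim\eta_i .
\end{equation}
If $x\in\frac14B_i\cap\frac14B_j$, then
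$B(x,r_i/8)\subset B_i\cap\frac12B_j$. We apply Lemma~\ref{lem:local}(a) to
$z_j-z_i$ on this ball and differentiate \eqref{eq:glue}. Since $z_i$ solves
\eqref{eq:pde-a}, this yields $|F|+|\nabla c|\lesssim r_i^{-1-d/2}\eta_i$ on
$\frac14B_i$. Summation gives
\begin{equation}\label{eq:res}
 \nrm{\delta F}+\nrm{\delta\nabla c}\lesssim\nrm{Dz}.
\end{equation}
By the Hardy inequality in \eqref{eq:global},
$R:=\nrm{F}_{-1}+\nrm{\nabla c}_{-1}\lesssim L\nrm{Dz}$.

Let $\Lambda=L^{2d}$, $\tilde p=\hat p-\hat p_\Omega$ and
$\tilde c=c-c_\Omega$. The second inequality in \eqref{eq:global} gives
\[
 \nrm{\tilde p}\lesssim\Lambda(R+\nrm{\nabla\hat u}),\qquad
 \nrm{\tilde c}\lesssim\Lambda R .
\]
We test $F$ with $\hat u$ and use $\int_\Omega\Div\hat u=0$ to find
\[
 \nrm{\nabla\hat u}^2+\sigma\nrm{\tilde p}^2
 =\int_\Omega F\cdot\hat u+\int_\Omega\tilde p\,\tilde c
 \lesssim\Lambda^2R\,(R+\nrm{\nabla\hat u}).
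\]
Therefore $\nrm{\nabla\hat u}\lesssim\Lambda^2R$ and
$\nrm{\tilde p}\lesssim\Lambda^3R$. Since $p_0$ is harmonic, its mean over
$B_0$ is $p_0(x_0)$, and so
\[
 |B_0|^{1/2}|\hat p_\Omega|\le\nrm{\tilde p}_{B_0}+\nrm{\hat p-p_0}_{B_0}
 +|B_0|^{1/2}|p_0(x_0)|\le L^a\nrm{Dz}.
\]
As $|B_0|\gtrsim1$, we get $\nrm{\hat p}\le L^a\nrm{Dz}$. Finally
\eqref{eq:glue} and (W2) give
\begin{equation}\label{eq:final}
 \nrm{z}\lesssim\nrm{\hat u/\delta}+\nrm{\hat p}+\nrm{Dz},
\end{equation}
and the right-hand side is at most $L^a\nrm{Dz}$.

If $z$ is supported on fine balls, then $\hat u$, $\hat p$, $F$ and $c$ vanish
outside $\Omega_s$. We repeat the argument with \eqref{eq:layer} in place of
\eqref{eq:global} and without subtracting means. The factors $L$ and $\Lambda$
disappear, and \eqref{eq:final} gives $\nrm{z}\lesssim\nrm{Dz}$.
\end{proof}

\subsection{Decay across levels}

For an interval $W$ of integers let $A_W$ be the compression of $A$ to the
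levels in $W$. It inherits the bounds of Lemma~\ref{lem:stab}. The next lemma
is a variant of the decay estimate for inverses of banded matrices \cite{DMS}.
The size of the domain enters its prefactor but not its rate.

\begin{lemma}\label{lem:decay}
There is $K$ with $\kappa\le K\le L^a$ such that, for all $W$ and
$\ell,\ell'\in W$,
\[
 \nrm{\Pi_{\ell'}A_W^{-1}\Pi_\ell}\le Ke^{-|\ell-\ell'|/\kappa_0}.
\]
\end{lemma}

\begin{proof}
Let $\ell_{\rm f}$ be the largest fine level. All balls have level at most
$\ell_{\rm f}+n_0$, where $n_0\ge0$ and $2^{n_0}\lesssim L$. Put
$K=\kappa\kappa_0e^{n_0+1}$.

Suppose first that $W\subset(-\infty,\ell_{\rm f}]$. Then
$\nrm{I-A_W}\le1-1/\kappa_0$. In the series $A_W^{-1}=\sum_t(I-A_W)^t$ only the
terms with $t\ge|\ell-\ell'|$ contribute to the block. Its norm is therefore at
most $\kappa_0e^{-|\ell-\ell'|/\kappa_0}$.

In general we may assume $\ell'\le\ell\le\ell_{\rm f}+n_0$, by symmetry. Put
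$\ell_1=\min(\ell-1,\ell_{\rm f})\ge\ell-n_0-1$. If $\ell'>\ell_1$, then
$\ell-\ell'\le n_0$ and the bound $\nrm{A_W^{-1}}\le\kappa$ suffices. Otherwise
let $y=A_W^{-1}\Pi_\ell v$, and let $y_1$ be the part of $y$ on
$W_1=W\cap(-\infty,\ell_1]$. Then
\[
 A_{W_1}y_1=-\Pi_{\ell_1}A\Pi_{\ell_1+1}y ,
\]
and the right-hand side has norm at most $\kappa\nrm{v}$. The first case gives
$\nrm{\Pi_{\ell'}y}\le\kappa\kappa_0e^{-(\ell_1-\ell')/\kappa_0}\nrm{v}$, which
implies the claim.
\end{proof}

\subsection{Second moments}\label{sec:moments}

We choose the parameters of the walk as
\begin{equation}\label{eq:param}
 h=\lceil a_0\log L\rceil,\qquad h'=(1+d\kappa_0)h,\qquad m=\kappa h',
\end{equation}
with $a_0=a_0(d,M)$ as in the following lemma. Let $\alpha_i^\uparrow$ and
$\alpha_i^\downarrow$ be the operator norms of the linear maps
$v\mapsto w^\uparrow$ and $v\mapsto w^\downarrow$ on $X_i$.

\begin{lemma}\label{lem:key}
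If $a_0$ is large enough, then for every ball $B_j$
\begin{equation}\label{eq:key}
 \sum_{i:\,j\in J^\uparrow(i)}(\alpha_i^\uparrow)^2
 +\sum_{i:\,j\in J(i)}(\alpha_i^\downarrow)^2\le\frac1{12}.
\end{equation}
Moreover $m$, $N$ and $\#J(i)$ are at most $L^a$, and $\nrm{y}\le\kappa\nrm{v}$
in every step.
\end{lemma}

\begin{proof}
Fix a level $\ell$ and let $W=[\ell-h',\ell+h]$. The relaxation is given by the
same linear formulas for all balls of level $\ell$, so we may apply it to any
$v\in\Pi_\ell X$. We have $Qw^t=(I-A_W)^tv$, and hence
\[
 y=A_W^{-1}\big(I-(I-A_W)^m\big)v,\qquad
 \nrm{(I-A_W)^m}\le e^{-m/\kappa}=e^{-h'} .
\]
Since $0\le I-A_W\le I$, this gives $\nrm{y}\le\kappa\nrm{v}$. By
Lemma~\ref{lem:decay},
\begin{equation}\label{eq:ydecay}
 \nrm{\Pi_{\ell'}y}\le2Ke^{-|\ell-\ell'|/\kappa_0}\nrm{v}\qquad(\ell'\in W).
\end{equation}
From $w=v-Ay$ we obtain
\[
 w^\downarrow=(I-A_W)^mv-\Pi_{\ell-h'-1}A\Pi_{\ell-h'}y,\qquad
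 w^\uparrow=-\Pi_{\ell+h+1}A\Pi_{\ell+h}y .
\]

The first formula gives
$\alpha_i^\downarrow\le3Ke^{-h'/\kappa_0}=3Ke^{-h/\kappa_0}e^{-dh}$. By
\eqref{eq:count}, the second sum in \eqref{eq:key} is
\[
 \lesssim h'm^d2^{dh}K^2e^{-2h/\kappa_0}e^{-2dh}\le h'm^dK^2e^{-2h/\kappa_0}.
\]

All balls in the first sum have the same level $\ell=\ell_j-h-1$. Let $T$ be the
map $v\mapsto w^\uparrow$ on $\Pi_\ell X$. Let $\Pi$ project onto the balls of
level $\ell_j$ whose centres are within distance $3m2^{\ell_j}$ of $x_j$. By
(W3) there are $\lesssim m^d$ of them. If $j\in J^\uparrow(i)$, then $T=\Pi T$
on $X_i$. The spaces $X_i$ are mutually orthogonal, so by \eqref{eq:ydecay}
\[
 \sum_{i:\,j\in J^\uparrow(i)}(\alpha_i^\uparrow)^2\le\nrm{\Pi T}_{\HS}^2
 \le\nrm{\Pi A\Pi_{\ell+h}}_{\HS}^2\;4K^2e^{-2h/\kappa_0}
 \lesssim m^dK^2e^{-2h/\kappa_0}.
\]
In the last step we used \eqref{eq:HS}, since $\Pi A\Pi_{\ell+h}$ consists of
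$\lesssim m^d$ off-diagonal blocks.

Altogether the left-hand side of \eqref{eq:key} is
\[
 \lesssim K^2\kappa^dh^{d+1}e^{-2h/\kappa_0}\lesssim K^{d+2}e^{-h/\kappa_0},
\]
with constants independent of $a_0$. Since $K\le L^a$, it is at most $1/12$ for
large $a_0$. The bounds on $m$, $N$ and $\#J(i)$ follow from \eqref{eq:count}
and \eqref{eq:param}.
\end{proof}

\begin{remark}
The first sum in \eqref{eq:key} can have about $(m2^h)^d$ terms, while the
decay across $h$ levels is only $e^{-2h/\kappa_0}$. A term-by-term estimate
would therefore fail. The Hilbert--Schmidt bound removes the factor $2^{dh}$. A
similar factorization through a small middle part underlies Haagerup's
inequality for free groups \cite{Ha}.
\end{remark}

\begin{theorem}\label{thm:walk}
There are numbers $\beta_i\ge0$ with $\sum_i\beta_i\le L^a\nrm{b}^2$ such that,
for all $i$ and all $v\in X_i$,
\[
 \E Y(v)=\ip{v}{z^k},\qquad \E Y(v)^2\le\beta_i\nrm{v}^2 .
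\]
\end{theorem}

\begin{proof}
Let $v_n$ and $S_n$ be the state and the score in step $n=0,1,\dots$, both set
to zero after stopping. Let $\gamma_n(i)$ be the supremum of $\E S_n^2$ over
initial states $v\in X_i$ of norm one. Scaling $v$ scales all states and scores
and leaves the probabilities unchanged. Hence
$\E S_n^2\le\gamma_n(i)\nrm{v}^2$ for every $v\in X_i$.

By Lemma~\ref{lem:key}, $\gamma_0(i)\le\kappa^2\sum_{j\in J(i)}\nrm{b_j}^2$.
Therefore $\sum_i\gamma_0(i)\le\kappa^2N\nrm{b}^2$.

Now condition on the first jump. For each of the two parts $\tilde w$ and each
$j$ with $\tilde w_j\ne0$, the probability of the jump times $\nrm{v'}^2$ equals
\[
 \frac13\,\frac{\nrm{\tilde w_j}^2}{\nrm{\tilde w}^2}\cdot
 9\,\frac{\nrm{\tilde w}^4}{\nrm{\tilde w_j}^2}=3\nrm{\tilde w}^2 .
\]
It follows that
\begin{equation}\label{eq:rec}
 \gamma_{n+1}(i)\le3(\alpha_i^\uparrow)^2\sum_{j\in J^\uparrow(i)}\gamma_n(j)
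 +3(\alpha_i^\downarrow)^2\sum_{j\in J(i)}\gamma_n(j).
\end{equation}
We sum over $i$, exchange the order of summation and apply \eqref{eq:key}. This
gives $\sum_i\gamma_{n+1}(i)\le\frac14\sum_j\gamma_n(j)$. Put
$\beta_i^{1/2}=\sum_n\gamma_n(i)^{1/2}$. By Minkowski's inequality the series
$Y=\sum_nS_n$ converges in mean square, and
\[
 \E Y(v)^2\le\beta_i\nrm{v}^2,\qquad \sum_i\beta_i\le4\kappa^2N\nrm{b}^2 .
\]

Iterating \eqref{eq:mart} gives
$\ip{v}{z^k}=\E\sum_{t<n}S_t+\E\ip{v_n}{z^k}$. The suprema of
$\E\ip{v_n}{z^k}^2$ over unit initial states also satisfy \eqref{eq:rec}, with
initial values $\nrm{z^k_i}^2$. Hence
$\E\ip{v_n}{z^k}^2\le4^{-n}\nrm{z^k}^2\nrm{v}^2$, and we let $n\to\infty$.
\end{proof}

\subsection{Approximation and error bounds}

\begin{lemma}\label{lem:bias}
For finite $k$ we have $\nrm{z^\infty-z^k}\le L^a(2/3)^kG$.
\end{lemma}

\begin{proof}
The family $z^k$ minimizes $\nrm{Dy-f}=\nrm{D(y-z^\infty)}$ over $y\in X^k$.
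Lemma~\ref{lem:stab} for $X^\infty$ gives
$\nrm{z^\infty-z^k}\le\kappa^{1/2}\nrm{z^\infty-y}$ for all $y\in X^k$. We
choose $y_i$ by applying Lemma~\ref{lem:local}(c) to $(u-g_i,p)$ on $2B_i$.
This ball is covered by boundedly many $B_j$ of comparable radius, and for
these $|g_i-g_j|\lesssim Gr_i$. Thus
\[
 \nrm{z^\infty-y}^2\lesssim(4/9)^k\sum_i\nrm{(u-g_i,p)}_{r_i,2B_i}^2
 \lesssim(4/9)^k\big(\nrm{z^\infty}^2+G^2|\Omega|\big).
\]
Finally $\nrm{z^\infty}\le\kappa\nrm{b}\le L^aG$, by \eqref{eq:normal} for
$k=\infty$.
\end{proof}

We can now define the estimators. Given $x\in\Omega$, one query finds a ball
with $x\in\frac18B_i$, as in (W1). Each scalar component of the map
$(u_i,p_i)\mapsto(u_i,\nabla u_i,p_i)(x)$ is a linear functional on $X_i$. We
start a walk from its Riesz representative, and we add $g_i$ to the outputs for
the components of $u$. This is one \emph{sample}. Let $(U,V,P)(x)$ be the mean
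of $n$ independent samples, and put
\[
 \mathcal E(x)=\E\Big[\delta(x)^{-2}|U(x)-u(x)|^2+|V(x)-\nabla u(x)|^2
 +|P(x)-p(x)|^2\Big].
\]

\begin{theorem}\label{thm:main}
Let $\Omega$ be as in Section~\ref{sec:prelim}, let $\sigma\in[0,3]$, and let
$g$ have Lipschitz constant $G$. There is $a=a(d,M)$ such that, for all
$k\in\{1,2,\dots,\infty\}$ and $n\ge1$,
\begin{equation}\label{eq:main}
 \sup_{x\in\Omega}\delta(x)^d\mathcal E(x)+\int_\Omega\mathcal E(x)\,dx
 \le L^aG^2\Big(\frac1n+\Big(\frac49\Big)^k\Big).
\end{equation}
For $k=\infty$ the estimators are unbiased and the last term is absent. In
expectation, one sample needs at most $L^a$ queries and, for finite $k$, at most
$L^ak^{2d-2}$ operations.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:local}(a) on $B(x,r_i/2)\subset B_i$. The functionals
for $u$ have norm $\lesssim r_i^{1-d/2}$ on $\TT^\infty(B_i)$, and those for
$\nabla u$ and $p$ have norm $\lesssim r_i^{-d/2}$. By Theorem~\ref{thm:walk}
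and \eqref{eq:exact}, the estimators are unbiased for $k=\infty$, and for every
$k$
\[
 \mathcal E(x)\lesssim r_i^{-d}\big(\beta_i/n+\nrm{z_i^\infty-z_i^k}^2\big).
\]
Since $2r_i<\delta(x)<8r_i$, both terms on the left of \eqref{eq:main} are
$\lesssim\sum_i\beta_i/n+\nrm{z^\infty-z^k}^2$. Now use
Theorem~\ref{thm:walk}, \eqref{eq:normal} and Lemma~\ref{lem:bias}. The cost
follows from \eqref{eq:cost} and Lemma~\ref{lem:key}, since a walk takes at
most three steps on average.
\end{proof}

\begin{cor}
For $0<\varepsilon<1$, the accuracy
$\mathcal E(x)\le\varepsilon^2G^2\delta(x)^{-d}$ is reached with an expected
number of at most $L^a\varepsilon^{-2}$ queries and
$L^a\varepsilon^{-2}\log^{2d-2}(2/\varepsilon)$ operations.
\end{cor}

\begin{proof}
With $a$ as in \eqref{eq:main}, take $n=\lceil2L^a\varepsilon^{-2}\rceil$ and
the least $k$ with $(4/9)^k\le1/n$. Evaluating the basis at $x$ costs
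$\lesssim k^{2d-1}\lesssim nk^{2d-2}$ operations and is done once.
\end{proof}

\begin{remark}
The Lipschitz condition is needed only for the polynomial dependence on $L$. On
any bounded domain where the two inequalities \eqref{eq:global} hold with some
constants, the first part of Lemma~\ref{lem:stab} holds with some $\kappa$. The
Neumann series then gives Lemma~\ref{lem:decay} with $K=\kappa_0=\kappa$. For
large $h$ the walk is again unbiased for $k=\infty$, with finite variance and a
bounded expected number of queries.
\end{remark}

\section{The Helmholtz equation}\label{sec:helm}

The analysis uses the invertibility of the boundary value problem, but not its
coercivity. Let $\lambda_1\le\lambda_2\le\dots$ be the Dirichlet eigenvalues of
$-\Delta$ in $\Omega$, and let $\omega\ge0$ with $\omega^2\ne\lambda_n$ for all
$n$. For scalar Lipschitz data we consider
\begin{equation}\label{eq:helm}
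 \Delta u+\omega^2u=0\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega .
\end{equation}
Put
\[
 \Gamma=\sup_n\frac{\lambda_n}{|\lambda_n-\omega^2|},\qquad
 L_\omega=L+\omega+\Gamma,\qquad G_1=G+\sup|g| .
\]
The algorithm is given $\omega$ and $L_\omega$; an upper bound for $L_\omega$
may be used in its place throughout. We work with the full local solution
spaces and count queries.

\begin{theorem}\label{thm:helm}
For every $x\in\Omega$ the walk, modified as below, gives an unbiased estimator
$U(x)$ of the solution of \eqref{eq:helm}. It uses at most $L_\omega^a$ queries
in expectation, and
\[
 \sup_{x\in\Omega}\delta(x)^{d-2}\Var U(x)
 +\int_\Omega\delta(x)^{-2}\Var U(x)\,dx\le L_\omega^aG_1^2 .
\]
\end{theorem}

\begin{proof}
Put $t=s/(1+\omega)$, and replace $\delta$ in \eqref{eq:balls} by
$\delta_\omega=\min(\delta,t)$. This function is $1$-Lipschitz, so (W1)--(W3)
hold with $\delta_\omega$. We have
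$\delta_\omega\le\delta\le L_\omega^a\delta_\omega$ and $\omega r_i\le1$.

Let $X_i$ be the space of $L^2$ solutions of the Helmholtz equation in $B_i$,
with the norm $r_i^{-1}\nrm{\cdot}_{B_i}$. Define $D$ as in \eqref{eq:D},
without the last term. Since $\omega r_i\le1$, interior estimates give
Lemma~\ref{lem:local}(a) and (b) with uniform constants, and hence
\eqref{eq:HS}.

Let $\psi_i(x)$ be the mean of $\cos(\omega e\cdot(x-x_i))$ over unit vectors
$e$. It solves the Helmholtz equation, and $|\psi_i(x)-1|\le\omega|x-x_i|$. We
put
\[
 z_i=u-g_i\psi_i,\qquad f_{ij}=g_j\psi_j-g_i\psi_i .
\]
Then $|f_{ij}|\le L_\omega^aG_1r_i$ on $B_i\cap\frac12B_j$, so
$\nrm{f}\le L_\omega^aG_1$. As before, $z\in X$ and $Dz=f$.

It remains to check stability. For a finitely supported element $y\in X$ put
$\hat u=\sum_j\chi_jy_j$ and $F=(\Delta+\omega^2)\hat u$. The proofs of
\eqref{eq:res} and \eqref{eq:final} give
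\[
 \nrm{\delta_\omega F}\lesssim\nrm{Dy},\qquad
 \nrm{y}\lesssim\nrm{\hat u/\delta_\omega}+\nrm{Dy}.
\]
Expansion in eigenfunctions shows $\nrm{\nabla\hat u}\le\Gamma\nrm{F}_{-1}$.
With \eqref{eq:global} we obtain $\nrm{y}\le L_\omega^a\nrm{Dy}$.

Now call a ball fine if $r_i\le\eta t$, where $\eta=\eta(d,M)\le1/16$ is small.
On fine balls $\delta=\delta_\omega<8\eta t\le s/2$. If $y$ is supported on fine
balls, \eqref{eq:layer} gives
\[
 \omega\nrm{\hat u}\le8\eta\,\omega t\,\nrm{\hat u/\delta}
 \le\tfrac12\nrm{\nabla\hat u}
\]
for $\eta$ small enough. Testing $F$ with $\hat u$ then yields
$\frac34\nrm{\nabla\hat u}^2\le\nrm{\delta F}\,\nrm{\hat u/\delta}$. Using
\eqref{eq:layer} again we get $\nrm{y}\lesssim\nrm{Dy}$.

Thus Lemma~\ref{lem:stab} holds with $L_\omega$ in place of $L$. Only
$\lesssim1$ levels are not fine. Lemmas~\ref{lem:decay} and~\ref{lem:key} and
Theorem~\ref{thm:walk} therefore hold with $L_\omega$ in place of $L$, with the
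same proofs. For $x\in\frac18B_i$ let $v\in X_i$ represent evaluation at $x$,
and set $U(x)=g_i\psi_i(x)+Y(v)$. Then $\E U(x)=u(x)$ and
$\Var U(x)\lesssim r_i^{2-d}\beta_i$. Both bounds follow.
\end{proof}

\section{Conclusion \& Outlook}\label{sec:concl}

The Dirichlet problems for the Lam\'e and Stokes systems admit a local random
walk with finite variance on every bounded Lipschitz domain. Its cost has the
same dependence on the accuracy as the harmonic walk on spheres, up to
logarithms. For the Helmholtz equation, the first eigenvalue is not a barrier to
finite variance. The proofs need only an $L^2$ stability estimate, the geometry
of the Whitney cover and interior regularity of local solutions.

A step of this walk is much more expensive than a step of the classical one.
The exponent $a$ given by the proof is large and depends on the dimension. We
have not tested the method numerically, and we do not claim that the parameters
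\eqref{eq:param} are practical. Adaptive choices of the patch and of the number
of sweeps remain to be studied. Traction and mixed boundary conditions are not
covered, because here the boundary condition is encoded through the Hardy
inequality.

\appendix
\section{Selected proof}

We use Bogovski\u{\i}'s theorem \cite[Lemma III.3.1]{Ga}. If a bounded domain
$O$ is star-shaped with respect to a ball of radius $r$, then every
$q\in L^2(O)$ of mean zero is the divergence of some $v\in H^1_0(O)^d$ with
$\nrm{\nabla v}_O\le C\nrm{q}_O$. The constant depends only on $d$ and
$\operatorname{diam}(O)/r$. Consequently, for all $q\in L^2(O)$,
\begin{equation}\label{eq:bog}
 \nrm{q-q_O}_O\le C\nrm{\nabla q}_{H^{-1}(O)} .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
In the coordinates at $\xi\in\partial\Omega$ put
\[
 O_\xi=\{|x'|<s,\ \varphi(x')<x_d<4(M+1)s\}.
\]
Then $\Omega\cap B(\xi,s)\subset O_\xi\subset\Omega\cap B(\xi,1/4)$, and
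$x_d-\varphi(x')\le(1+M)\delta(x)$ on $O_\xi$. The set $O_\xi$ is star-shaped
with respect to the ball of radius $s$ centred at $(0,3(M+1)s)$, and
$\delta\ge2s$ on this ball. Let $\xi$ run through a maximal $s/4$-separated
subset of $\partial\Omega$. These patches cover $\Omega_s$ with bounded overlap.

The one-dimensional Hardy inequality on vertical segments gives
$\nrm{v/\delta}_{O_\xi}\lesssim\nrm{\nabla v}_{O_\xi}$. Summation proves the
first part of \eqref{eq:layer}. Outside $\Omega_s$ we have $\delta\gtrsim1$, so
Friedrichs' inequality $\nrm{v}\le L\nrm{\nabla v}$ gives the first part of
\eqref{eq:global}.

If $q$ vanishes outside $\Omega_s$, it vanishes on the distinguished ball of
each patch $O=O_\xi$. Hence
$\nrm{q}_O\lesssim\nrm{q-q_O}_O\lesssim\nrm{\nabla q}_{H^{-1}(O)}$. Testing
$\nabla q$ with the sum of its local Riesz representatives and using bounded
overlap, we get
$\sum_O\nrm{\nabla q}_{H^{-1}(O)}^2\lesssim\nrm{\nabla q}_{-1}^2$. This proves
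the second part of \eqref{eq:layer}.

For general $q$ we add to the patches the balls $B(y,s/4)$, where $y$ runs
through a maximal $s/8$-separated subset of $\Omega\setminus\Omega_s$. There are
now $\lesssim L^d$ patches. To each $x\in\Omega$ we can assign a patch that
contains $\Omega\cap B(x,s/8)$. If $|x-\tilde x|<s/16$, the patches assigned to
$x$ and $\tilde x$ share $\Omega\cap B(x,s/16)$, which has measure $\gtrsim1$.
By \eqref{eq:bog}, the means of $q$ over these two patches differ by
$\lesssim\nrm{\nabla q}_{-1}$. Since $\Omega$ is connected, any two assigned
patches are joined by a chain of $\lesssim L^d$ such pairs. So all their means
lie within $\lesssim L^d\nrm{\nabla q}_{-1}$ of one constant. Applying
\eqref{eq:bog} once more and summing over the patches gives
$\nrm{q-q_\Omega}\lesssim L^{3d/2}\nrm{\nabla q}_{-1}$.
\end{proof}

\end{document}
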